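\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EZ}{\mathcal{EZ}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of the Product Theorems for $\cZ$-Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~J.~Tirel proved that the class of groups admitting a $\cZ$-structure is
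closed under free and direct products, and that the same is true for
$\EZ$-structures. We give a short proof of all four statements. Each
compactification is obtained as a closure in a ready-made compact space: a
countable product for free products, and a Euclidean ball for direct products.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

Bestvina's $\cZ$-structures \cite{Bes} axiomatize what the boundaries of
hyperbolic and CAT(0) groups have in common. Tirel \cite{Tir} showed how to pass
from $\cZ$-structures on two groups to $\cZ$-structures on their free and direct
products, and our purpose is to prove her theorems more simply. We begin with
the definitions, two classical facts, and two lemmas used in both constructions.
As in \cite{Dra,Tir}, groups may have torsion.

\begin{definition}
A \textbf{Euclidean retract} (ER) is a space homeomorphic to a retract of some
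$\R^k$. A closed subset $\partial X$ of a compact ER $\wh X$, with complement
$X$, is a \textbf{$\cZ$-set} if some homotopy
$\alpha:\wh X\times[0,1]\to\wh X$ satisfies $\alpha_0=\id$ and
$\alpha_t(\wh X)\subseteq X$ for all $t>0$.
\end{definition}

\begin{definition}
A \textbf{$\cZ$-structure} on a group $G$ is a pair $(\wh X,\partial X)$ with
the following properties:
\begin{enumerate}
\item $\wh X$ is a compact ER;
\item $\partial X$ is a $\cZ$-set in $\wh X$;
\item $G$ acts properly and cocompactly on $X=\wh X\setminus\partial X$;
\item (\textbf{null condition}) for each compact $K\subseteq X$ and each
$\epsilon>0$, only finitely many $g\in G$ satisfy $\diam gK>\epsilon$.
\end{enumerate}
It is an \textbf{$\EZ$-structure} \cite{FL} if the action extends to $\wh X$.
\end{definition}

Diameters in (4) refer to any metric on $\wh X$. By the Lebesgue number lemma,
(4) is equivalent to the usual formulation with open covers. Since $X$ is dense,
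the action extends as soon as each group element extends to a continuous
self-map of $\wh X$. We allow $\partial X=\emptyset$.

\begin{remark}
By \emph{proper} we mean that $\{g\mid gK\cap K\neq\emptyset\}$ is finite for
every compact $K$. In \cite{Tir}, finiteness is required only for some
neighborhood of each point. Given (4), the two notions agree. Indeed, suppose
the $g_i$ are distinct and points of $g_iK\cap K$ converge to $x$. For any
compact neighborhood $U$ of $x$ in $X$, applying (4) to $K\cup U$ gives
$g_iU\subseteq U$ for large $i$.
\end{remark}

A space is \emph{locally contractible} if every neighborhood $U$ of a point
contains a neighborhood of that point which contracts in $U$. This property
passes to open subsets and finite products.

\begin{fact}[{\cite[Chapter V]{Bor}}]\label{borsuk}
A compact metrizable space is an ER if and only if it is finite-dimensional,
contractible and locally contractible.
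\end{fact}

\begin{fact}[{\cite[\S1.5, \S1.10]{Eng}}]\label{dimension}
A separable metric space $M$ has dimension at most $d$ in each of the following
cases:
\begin{enumerate}
\item[(a)] $M$ is a countable union of closed sets of dimension at most $d$;
\item[(b)] $M$ is compact and, for each $\epsilon>0$, maps continuously to a
compact metric space of dimension at most $d$ with all fibers of diameter less
than $\epsilon$.
\end{enumerate}
\end{fact}

\begin{definition}
Let $W$ be open in a compact metrizable space $\wh W$. A
\textbf{$\cZ$-contraction} of $\wh W$ into $W$ is a homotopy
$\Phi:\wh W\times[0,1]\to\wh W$ such that $\Phi_0=\id$, $\Phi_1$ is constant,
and $\Phi_t(\wh W)\subseteq W$ for all $t>0$.
\end{definition}

Versions of the next two lemmas occur in \cite{Tir}. We include direct proofs.

\begin{lemma}\label{recognize}
If $\wh W$ has a $\cZ$-contraction into a finite-dimensional, locally
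contractible open subset $W$, then $\wh W$ is an ER and $\wh W\setminus W$ is a
$\cZ$-set.
\end{lemma}

\begin{proof}
As $t\to0$, the maps $\Phi_t$ converge uniformly to the identity, so their
fibers become uniformly small. For $t>0$ their images are compact subsets of
$W$. Hence $\wh W$ is finite-dimensional by Fact \ref{dimension}(b).

Given an open neighborhood $U$ of $z\in\wh W$, choose $t>0$ and a neighborhood
$V$ of $z$ with $\Phi(V\times[0,t])\subseteq U$. Some neighborhood $V'$ of
$\Phi_t(z)$ contracts in $U\cap W$, so $V\cap\Phi_t^{-1}(V')$ contracts in $U$.
Now Fact \ref{borsuk} applies, and $\Phi$ itself shows that $\wh W\setminus W$
is a $\cZ$-set.
\end{proof}

\begin{lemma}\label{delay}
Let $\partial X$ be a $\cZ$-set in a compact ER $\wh X$, and let $b\in X$. There
are a continuous $u:\wh X\to[0,\frac12]$ with $u^{-1}(0)=\partial X$ and a
$\cZ$-contraction $F$ of $\wh X$ into $X$ such that
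\[
F_t(b)=b\ \text{ for all }t,\qquad F_t(x)=x\ \text{ whenever }t\le u(x).
\]
\end{lemma}

\begin{proof}
Realize $\wh X$ as the image of a retraction $\rho$ of $\R^k$, with
$\diam\wh X\le1$, and let $\alpha$ be as in the definition of a $\cZ$-set. Then
\[
C(x,t)=\alpha\bigl(\rho((1-t)x+tb),\ t(1-t)|x-b|\bigr)
\]
is a $\cZ$-contraction fixing $b$. Put $u(x)=\min\{\frac12,\dist(x,\partial X)\}$,
with $u=\frac12$ if $\partial X=\emptyset$, and
\[
F_t(x)=C\left(x,\ \frac{\max\{0,\,t-u(x)\}}{1-u(x)}\right).
\]
If $0<t\le u(x)$, then $F_t(x)=x\in X$. If $t>u(x)$, then $C$ is evaluated at a
positive time, so again $F_t(x)\in X$. Finally $F_0=\id$ and $F_1\equiv b$.
\end{proof}

\subsection{Examples}

\begin{example}
The visual boundary gives an $\EZ$-structure on each CAT(0) group. Further
examples are supplied by hyperbolic groups \cite{BM}, systolic groups \cite{OP}
and Baumslag--Solitar groups \cite{GMT}.
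\end{example}

\begin{example}\label{arc}
An arc with the trivial action and empty boundary is an $\EZ$-structure on any
finite group.
\end{example}

\subsection{Statement of Main Results}

From now on, $(\wh X,\partial X)$ and $(\wh Y,\partial Y)$ are $\cZ$-structures
on groups $G$ and $H$. All four theorems below are due to Tirel \cite{Tir}.

\medskip
\noindent\textbf{Theorem \ref{freeZ}.} \emph{The group $G\ast H$ admits a
$\cZ$-structure.}

\smallskip
\noindent\textbf{Theorem \ref{freeEZ}.} \emph{If the given structures are
$\EZ$-structures, then so is the structure on $G\ast H$.}
\medskip

Tirel puts a carefully scaled metric on a tree of copies of $X$ and $Y$, proves
it totally bounded, classifies the points of the completion, and builds a
homotopy by an infinite concatenation. Free products are also treated, under
somewhat different hypotheses, by the general combination theorems of Dahmani
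\cite{Dah} and Martin \cite{Mar}.

We embed the tree of spaces in the product of its compactified pieces and take
the closure. Compactness is then automatic, and the contraction, the null
condition and the extension of the action are all handled one coordinate at a
time. No description of the boundary points is needed. The closure is an inverse
limit, and inverse limits are used in this way for trees of compacta in
\cite{Sw2} and for $\cZ$-compactifications in \cite{GG}. The idea of
contracting a branch before its point of attachment starts to move is Tirel's.

\medskip
\noindent\textbf{Theorem \ref{dirZ}.} \emph{The group $G\times H$ admits a
$\cZ$-structure which compactifies $X\times Y$ by the join
$\partial X\ast\partial Y$.}

\smallskip
\noindent\textbf{Theorem \ref{dirEZ}.} \emph{If the given structures are
$\EZ$-structures, then so is the structure on $G\times H$.}
\medskip

Here Tirel defines a slope function and three kinds of boundary neighborhoods,
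checks compactness and the null condition by cases, and constructs rays of
controlled slope. We replace all of this by a statement about one group: it has
a $\cZ$-structure exactly when it has a \emph{Euclidean model} (Definition
\ref{model}). That a product of Euclidean models is a Euclidean model is
immediate from the definition.

The function $p$ used to build a model is a refinement of the one in Tirel's
slope function. Rescaling a cone radially to gain metric control is a device of
Higson and Roe \cite{HR}; related compressions are applied to $\cZ$-structures
in \cite{GMT,GMS}. Fukaya and Oguni \cite{FO} compactify a product by taking
its closure in a join, and prove that the result is contractible when the
factors are Busemann spaces or open cones.

\section{$\cZ$- and $\EZ$-Structures on Free Products}\label{free}

Let $\Gamma=G\ast H$. We may assume that $G$ and $H$ are nontrivial. Both are
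countable, because they act properly on $\sigma$-compact spaces. The graph with
vertex set $\Gamma/G\sqcup\Gamma/H$ and one edge from $\gamma G$ to $\gamma H$
for each $\gamma\in\Gamma$ is a tree, the Bass--Serre tree \cite[\S I.4]{Ser}.

\begin{definition}[The space $W$]
The quotient of $\Gamma\times X$ by $(\gamma g,x)\sim(\gamma,gx)$, $g\in G$, is
a disjoint union of copies $\gamma X$ of $X$, one for each coset $\gamma G$.
Define copies $\gamma Y$ of $Y$ in the same way. Fix $x_0\in X$ and $y_0\in Y$,
and form $W$ from all these copies by attaching an arc from $\gamma x_0$ to
$\gamma y_0$ for each $\gamma\in\Gamma$. The copies and the arcs are the
\textbf{pieces} of $W$, and the endpoints of the arcs are its \textbf{joints}.
The group $\Gamma$ acts on $W$ by left multiplication.
\end{definition}

By properness, a compact subset of $\gamma X$ or $\gamma Y$ meets only finitely
many arcs. So the pieces form a locally finite closed cover, and the joints form
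a closed discrete set. Near any of its points, $W$ is an open subset of a piece
with finitely many intervals attached at that point. Hence $W$ is locally
compact and locally contractible.

There are three orbits of pieces, and the stabilizer $\Gamma_P$ of a piece $P$
acts properly and cocompactly on $P$. Since a compact set meets only finitely
many pieces, $\Gamma$ acts properly and cocompactly on $W$. Choosing coset
representatives identifies each copy with $X$ or $Y$. This gives each piece $P$
a compactification $\wh P$ which is a $\cZ$-structure on $\Gamma_P$; for an arc
we take $\wh P=P$.

The pieces correspond to the vertices and edges of a countable tree. We can
therefore list them as $P_0,P_1,\dots$ so that, for $n\ge1$, the piece $P_n$
meets $P_0\cup\dots\cup P_{n-1}$ in a single point $b_n$. Choose any
$b_0\in P_0$.

For each piece $P$ there is a unique retraction $\pi_P:W\to P$ which is constant
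on every other piece. Indeed, $\pi_n:=\pi_{P_n}$ must send all earlier pieces to
$b_n$ and each later piece $P_k$ to $\pi_n(b_k)$. These rules define it
recursively, and it is continuous by local finiteness. Uniqueness gives
\begin{equation}\label{equivariant}
\pi_{\gamma P}(\gamma w)=\gamma\,\pi_P(w)\qquad(\gamma\in\Gamma,\ w\in W).
\end{equation}

\begin{lemma}\label{embed}
The map $\pi=(\pi_n)_{n\geq0}:W\to\prod_n\wh P_n$ is an embedding.
\end{lemma}

\begin{proof}
Let $w\in W$, and let $U$ be an open neighborhood of $w$ containing no joint
other than possibly $w$. Such sets $U$ form a basis at $w$, and $w$ lies in
only finitely many pieces. So it suffices to show that if $w'\notin U$, then
$\pi_P(w')\notin U$ for some piece $P$ containing $w$.

Take a shortest chain of pieces $Q_1,\dots,Q_l$ in which consecutive pieces
meet, $w\in Q_1$ and $w'\in Q_l$. If $l=1$, then $\pi_{Q_1}(w')=w'\notin U$. If
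$l>1$, then $\pi_{Q_1}$ is constant on $Q_2\cup\dots\cup Q_l$, so it sends $w'$
to the joint $Q_1\cap Q_2$. By minimality this joint is not $w$, so it is not
in $U$.
\end{proof}

Identify $W$ with $\pi(W)$, and let $\wh W$ be its closure in the compact
metrizable space $\prod_n\wh P_n$. Being locally compact and dense, $W$ is open
in $\wh W$. It is finite-dimensional by Fact \ref{dimension}(a).

\begin{proposition}\label{freecontract}
There is a $\cZ$-contraction of $\wh W$ into $W$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{delay} to $\wh P_n$ and $b_n$ to obtain $u_n$ and $F^n$, and
set $F^n_t\equiv b_n$ for $t\ge1$. Define
\[
\epsilon_0=1,\qquad
\epsilon_n=\min_{i<n}\ \epsilon_i\,u_i(\pi_i(b_n)),
\]
so that $0<\epsilon_n\le2^{-n}$. The formula
\[
\Phi_t(z_0,z_1,\dots)
=\bigl(F^0_{t/\epsilon_0}(z_0),\,F^1_{t/\epsilon_1}(z_1),\,\dots\bigr)
\]
defines a homotopy of the whole product from the identity to a constant map.

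Fix $t\in(0,1]$. A point $w\in P_n$ has coordinates
\[
\bigl(\pi_0(b_n),\dots,\pi_{n-1}(b_n),\ w,\ b_{n+1},b_{n+2},\dots\bigr).
\]
If $t\le\epsilon_n$, then $t/\epsilon_i\le u_i(\pi_i(b_n))$ for all $i<n$. So
only the coordinate $w$ can move, and $\Phi_t(w)=F^n_{t/\epsilon_n}(w)\in P_n$.
If $t>\epsilon_n$, then $F^n_{t/\epsilon_n}$ is constant, so
$\Phi_t(w)=\Phi_t(b_n)$; in this case $n\ge1$ and $b_n$ lies in an earlier
piece. Induction on $n$ now gives
\[
\Phi_t(W)\subseteq\bigcup_{n\,:\,\epsilon_n\ge t}F^n_{t/\epsilon_n}(\wh P_n).
\]
The right side is a finite union of compact subsets of $W$. By continuity it
also contains $\Phi_t(\wh W)$.
\end{proof}

\begin{theorem}\label{freeZ}
The pair $(\wh W,\wh W\setminus W)$ is a $\cZ$-structure on $G\ast H$.
\end{theorem}

\begin{proof}
By Lemma \ref{recognize} and Proposition \ref{freecontract}, only the null
condition remains. Use the metric $\sum_n2^{-n}d_n$ on the product, where
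$d_n\le1$ is a metric on $\wh P_n$. It is then enough to show, for each compact
$K\subseteq W$, piece $P$ and $\epsilon>0$, that only finitely many $\gamma$
satisfy $\diam\pi_P(\gamma K)>\epsilon$.

By \eqref{equivariant}, $\pi_P(\gamma K)=\gamma\,\pi_Q(K)$, where
$Q=\gamma^{-1}P$. Choose $N$ with $K\subseteq P_0\cup\dots\cup P_N$. Then
$\pi_Q$ is constant on $K$ unless $Q$ is one of $P_0,\dots,P_N$. For each of
these finitely many $Q$, the elements $\gamma$ with $\gamma Q=P$, if there are
any, form a coset $\Gamma_P\gamma_0$. The corresponding sets
$\gamma\,\pi_Q(K)$ are the $\Gamma_P$-translates of the compact set
$\gamma_0\pi_Q(K)\subseteq P$, and the null condition in $\wh P$ applies to
them.
\end{proof}

\begin{theorem}\label{freeEZ}
If the structures on $G$ and $H$ are $\EZ$-structures, then so is
$(\wh W,\wh W\setminus W)$.
\end{theorem}

\begin{proof}
Let $\gamma\in\Gamma$. Under our identifications, each map
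$\gamma:P\to\gamma P$ is an element of $G$, an element of $H$, or a
homeomorphism of arcs. It therefore extends to a homeomorphism
$\wh P\to\wh{\gamma P}$. These extensions define a homeomorphism
$(z_P)_P\mapsto(\gamma z_{\gamma^{-1}P})_P$ of the product. By
\eqref{equivariant} it restricts to $\gamma$ on $W$, so it preserves $\wh W$.
\end{proof}

\section{$\cZ$- and $\EZ$-Structures on Direct Products}

As Tirel points out, $\wh X\times\wh Y$ need not satisfy the null condition.
For $\mathbb Z^2$ acting on $\R^2$, a horizontal segment does not shrink as it
moves up the square $[-\infty,\infty]^2$. It does shrink if the plane is
compactified radially to a disk. We will reduce the general case to this
Euclidean picture.

The map $\kappa(v)=v/(1+|v|)$ is a homeomorphism of $\R^m$ onto the open unit
ball. From
\[
\kappa(v)-\kappa(w)=\frac{(v-w)+(|w|-|v|)\,\kappa(w)}{1+|v|}
\]
we obtain
\begin{equation}\label{kappa}
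|\kappa(v)-\kappa(w)|\le\frac{2|v-w|}{1+|v|}=2|v-w|\,\bigl(1-|\kappa(v)|\bigr).
\end{equation}
For a closed set $A\subseteq\R^m$, write $\overline{\kappa A}$ for the closure
of $\kappa(A)$ and $\partial_\infty A$ for the set of unit vectors in this
closure. Thus $\overline{\kappa A}=\kappa(A)\sqcup\partial_\infty A$. Call $A$
\emph{star-shaped} if $tA\subseteq A$ for all $t\in[0,1]$.

\begin{definition}\label{model}
Let a group $\Lambda$ act properly and cocompactly on a nonempty, locally
contractible space $M$. A \textbf{Euclidean model} for the action consists of a
closed embedding $e:M\to\R^m$, a closed star-shaped set $D\supseteq e(M)$, and a
retraction $r:D\to e(M)$, such that
\begin{enumerate}
\item[(M1)] $\sup_{v\in D}|r(v)-v|<\infty$;
\item[(M2)] $\sup_{g\in\Lambda}\diam e(gK)<\infty$ for each compact
$K\subseteq M$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{frommodel}
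Given a Euclidean model, put $A=e(M)$ and identify $M$ with $\kappa(A)$. Then
$(\overline{\kappa A},\partial_\infty A)$ is a $\cZ$-structure on $\Lambda$, and
$\partial_\infty A=\partial_\infty D$.
\end{proposition}

\begin{proof}
Let $c$ be the supremum in (M1). By \eqref{kappa}, the retraction
$R=\kappa r\kappa^{-1}$ of $\kappa(D)$ onto $\kappa(A)$ satisfies
$|R(z)-z|\le2c(1-|z|)$. It therefore extends, by the identity on
$\partial_\infty D$, to a continuous retraction
$R:\overline{\kappa D}\to\overline{\kappa A}$. In particular,
$\partial_\infty D=\partial_\infty A$.

The set $\overline{\kappa D}$ is star-shaped, and its points of norm less than
$1$ belong to $\kappa(D)$. Hence
\[
\Phi_t(z)=R\bigl((1-t)z\bigr)
\]
is a $\cZ$-contraction of $\overline{\kappa A}$ into $\kappa(A)$, and Lemma
\ref{recognize} applies.

Finally, let $K\subseteq M$ be compact. Since the action is proper and $e$ is a
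closed embedding, each ball in $\R^m$ meets $e(gK)$ for only finitely many $g$.
The null condition now follows from (M2) and \eqref{kappa}.
\end{proof}

For the converse, embed $\wh X$ in the unit sphere of some $\R^m$ and give it
the Euclidean metric. We will push each point of $X$ out along its ray, to a
distance that grows very slowly as the point approaches $\partial X$.

\begin{proposition}\label{tomodel}
There is a continuous $p:\wh X\to(0,\infty]$ with $p^{-1}(\infty)=\partial X$
such that
\[
e(x)=p(x)\,x\quad(x\in X),\qquad
D=\{sx\mid x\in\wh X,\ s\in[0,\infty),\ s\le p(x)\},
\]
together with a suitable retraction $r$, form a Euclidean model for the action
of $G$ on $X$. Moreover,
\begin{equation}\label{shift}
\sup_{x\in X}|p(gx)-p(x)|<\infty\qquad\text{for each }g\in G.
\end{equation}
\end{proposition}

\begin{proof}
Take $b$, $u$ and $F$ as in Lemma \ref{delay}. We choose numbers
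$1=t_0>t_1>\cdots$, writing $K_n=\{x\mid u(x)\ge t_n\}$, a compact subset of
$X$. Given $t_n$, take $t_{n+1}\in(0,t_n/2]$ so small that
\begin{enumerate}
\item[(i)] $F(\wh X\times[t_n,1])\subseteq K_{n+1}$;
\item[(ii)] $gK_n\subseteq K_{n+1}$ whenever $gK_n$ meets $K_n$ or has diameter
greater than $\frac1{n+2}$;
\item[(iii)] $F_t(x)\notin K_n$ and $|F_t(x)-x|\le\frac1{n+2}$ whenever
$u(x)\le t\le t_{n+1}$.
\end{enumerate}
By properness and the null condition, (ii) concerns only finitely many $g$. So
(i) and (ii) merely ask that $K_{n+1}$ contain a given compact subset of $X$.
Condition (iii) can be met because $F_t\to\id$ and $u\circ F_t\to u$ uniformly
as $t\to0$.

Let $\lambda:[0,1]\to[0,\infty]$ be a decreasing homeomorphism with
$\lambda(t_n)=n$, and put $p=\lambda\circ u$. Then $p>0$ and
$K_n=\{x\mid p(x)\le n\}$. The map $e$ is continuous, injective and proper,
hence a closed embedding. The set $D$ is closed and star-shaped. Its points are
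the vectors $v=\lambda(t)x$ with $0<t\le1$ and $u(x)\le t$, and we define
\[
r\bigl(\lambda(t)x\bigr)=e\bigl(F_t(x)\bigr).
\]
For $v\neq0$, both $t$ and $x$ are continuous functions of $v$. At $v=0$ we have
$t=1$, and $r$ is well defined and continuous there because $F_t\to F_1\equiv b$
uniformly as $t\to1$. If $v=e(x)$, then $t=u(x)$ and $F_t(x)=x$. So $r$ is a
retraction onto $e(X)$.

Both (M1) and (M2) will follow from the inequality
\begin{equation}\label{polar}
|sx-s'x'|\le|s-s'|+s\,|x-x'|\qquad(s,s'\ge0,\ |x|=|x'|=1).
\end{equation}

\emph{Proof of \textup{(M1)}.} Suppose that $v=\lambda(t)x\in D$ satisfies
$n+1\le|v|\le n+2$, where $n\ge0$, and put $x'=F_t(x)$. Then
$t_{n+2}\le t\le t_{n+1}$. By (i), $p(x')\le n+3$. By (iii), $p(x')>n$ and
$|x-x'|\le\frac1{n+2}$. Hence $|v-r(v)|\le2+1$ by \eqref{polar}. On the
remaining compact set, where $|v|\le1$, the function $|v-r(v)|$ is bounded by
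continuity.

\emph{Proof of \textup{(M2)}.} Choose $N$ with $K\subseteq K_N$. If
$gK\subseteq K_{N+1}$, then $\diam e(gK)\le2N+2$. Otherwise there is an $n\ge N$
such that $gK$ is contained in $K_{n+2}$ but not in $K_{n+1}$. Since
$gK\subseteq gK_n$, condition (ii) shows that $gK$ misses $K_n$ and has diameter
at most $\frac1{n+2}$. Thus $n<p\le n+2$ on $gK$, and $\diam e(gK)\le2+1$ by
\eqref{polar}.

\emph{Proof of \eqref{shift}.} Choose $N$ with $b,gb\in K_N$. By (ii),
$gK_n\subseteq K_{n+1}$ for all $n\ge N$. Taking $n=N+\lceil p(x)\rceil$ gives
$p(gx)\le p(x)+N+2$. The same argument for $g^{-1}$ bounds $p(x)-p(gx)$ from
above.
\end{proof}

For a set $B$ of unit vectors, let $\cO B=\{0\}\cup\{sx\mid s>0,\ x\in B\}$.
With $\wh X$ and $\wh Y$ embedded in the unit spheres of $\R^m$ and $\R^{m'}$,
the join $\partial X\ast\partial Y$ is the set of unit vectors in
$\cO\partial X\times\cO\partial Y$. (If one boundary is empty, this is the other
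boundary.)

\begin{theorem}\label{dirZ}
There is a compactification $\wh{X\times Y}$ of $X\times Y$ such that
$(\wh{X\times Y},\partial X\ast\partial Y)$ is a $\cZ$-structure on $G\times H$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{tomodel} to obtain $p$ and $(e,D,r)$ for $X$, and $q$ and
$(e',D',r')$ for $Y$. The group $G\times H$ acts properly and cocompactly on the
locally contractible space $X\times Y$, and
\[
(e\times e',\ D\times D',\ r\times r')
\]
is a Euclidean model for this action, since the bounds in (M1) and (M2) simply
add. Proposition \ref{frommodel} gives a $\cZ$-structure with boundary
$\partial_\infty(D\times D')$.

This boundary contains the join, because $D\times D'$ contains the cone
$\cO\partial X\times\cO\partial Y$. Conversely, each boundary point $(v,w)$ is a
limit of vectors $c_k(v_k,w_k)$ with $(v_k,w_k)\in D\times D'$ and
$0<c_k\to0$. If $v\ne0$, then $|v_k|\to\infty$ and $v_k/|v_k|\to v/|v|$. Since
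$p(v_k/|v_k|)\ge|v_k|$, we get $p(v/|v|)=\infty$. Thus $v\in\cO\partial X$, and
likewise $w\in\cO\partial Y$.
\end{proof}

\begin{theorem}\label{dirEZ}
If the structures on $G$ and $H$ are $\EZ$-structures, then so is
$(\wh{X\times Y},\partial X\ast\partial Y)$.
\end{theorem}

\begin{proof}
Fix $(g,h)\in G\times H$. On the closed cone $\cO\wh X\times\cO\wh Y$, which
contains $\wh{X\times Y}$, define
\[
L(sx,s'y)=\bigl(s\,(gx),\,s'(hy)\bigr)
\qquad(s,s'\ge0,\ x\in\wh X,\ y\in\wh Y).
\]
This map is continuous, positively homogeneous and norm-preserving, so it
commutes with $\kappa$. For $(x,y)\in X\times Y$, the distance from
$L(e(x),e'(y))$ to $(e(gx),e'(hy))$ is at most
$|p(gx)-p(x)|+|q(hy)-q(y)|$, which is bounded by a constant $c$ by
\eqref{shift}. For $z=\kappa(e(x),e'(y))$, inequality \eqref{kappa} therefore
gives
\[
|L(z)-(g,h)\cdot z|\le2c\,(1-|z|).
\]
Hence $(g,h)$ extends continuously to $\wh{X\times Y}$, acting on the boundary
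as $L$.
\end{proof}

\section{Applications and Further Questions}

Propositions \ref{frommodel} and \ref{tomodel} give a criterion in which no
compactification appears.

\begin{corollary}
A group admits a $\cZ$-structure if and only if it has a proper cocompact
action, on a locally contractible space, which admits a Euclidean model.
\end{corollary}

Tirel asked about amalgams and HNN extensions over finite subgroups. Our
argument covers them under a fixed point hypothesis. For $\EZ$-structures on
classifying spaces for proper actions, this is known from Martin's work
\cite{Mar}; see \cite[\S4.3]{Sw1}.

\begin{corollary}\label{graph}
Let $\Gamma$ be the fundamental group of a finite connected graph of groups with
finite edge groups. Suppose that each vertex group $G_v$ has a $\cZ$-structure
$(\wh X_v,\partial X_v)$, and that each image of an edge group in $G_v$ fixes a
point of $X_v$. Then $\Gamma$ admits a $\cZ$-structure. The same statement holds
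for $\EZ$-structures.
\end{corollary}

\begin{proof}
Build $W$ from the Bass--Serre tree by replacing the vertices with copies of the
spaces $X_v$ and attaching the edges equivariantly at translates of the chosen
fixed points. There are finitely many orbits of pieces. By properness, a compact
subset of a vertex space meets only finitely many arcs. Each compactified piece
is a $\cZ$-structure (or $\EZ$-structure) on its stabilizer; for the arcs this
is Example \ref{arc}. Together with the tree pattern, these are the only
properties of $W$ used in Section \ref{free}.
\end{proof}

Two questions are not settled by these arguments.
\begin{enumerate}
\item Can the fixed point hypothesis be removed from Corollary \ref{graph}?
\item Can the two constructions be combined to put a $\cZ$-structure on every
graph product of finitely many groups that admit $\cZ$-structures?
\end{enumerate}

\end{document}
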